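\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}

\title[Ahlfors regular spectral Salem measures]{Ahlfors regular Salem measures\\ with an orthonormal basis of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Salem sets, Spectral measures, Ahlfors regularity, Moran sets}

\begin{document}

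\begin{abstract}
For all $0<s<d$, we construct an Ahlfors $s$-regular spectral measure on $\R^d$ whose Fourier transform is $O(|\xi|^{-s/2}\log^{1/2}|\xi|)$. The logarithm can be moved from the Fourier transform to the mass of balls. This gives a spectral measure with the endpoint decay $O(|\xi|^{-s/2})$ whose support has Fourier, Hausdorff, box and Assouad dimension $s$. The earlier spectral Salem measures of fractional dimension live on homogeneous Moran sets, and we show that Salem sets of that kind have upper box dimension at least $s(2-s/d)$ and Assouad dimension $d$. Our construction uses no Hadamard triples. Orthogonality comes from a rounding procedure that preserves prescribed Fourier coefficients exactly, and completeness comes from Rudin--Shapiro perturbations at sparse scales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $e_\xi(x)=e^{2\pi i\xi\cdot x}$, and let $\wh\mu(\xi)=\int e_{-\xi}\,d\mu$ be the Fourier transform of a finite measure $\mu$ on $\R^d$. The Fourier dimension $\dim_FK$ of a compact set $K$ is the supremum of those $t\in[0,d]$ for which $K$ carries a probability measure with $\wh\mu(\xi)=O(|\xi|^{-t/2})$. It never exceeds the Hausdorff dimension $\dim_HK$, and $K$ is a {\bf Salem set} when the two agree. A probability measure $\mu$ is {\bf spectral}, with {\bf spectrum} $\Lambda$, if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$. It is {\bf Ahlfors $s$-regular} if $\mu(B(x,r))\asymp r^s$ for $x\in\supp\mu$ and $0<r\le1$.

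Lai, Shi and Xie \cite{LSX} recently showed that spectrality is compatible with the Salem property. For each $0<s\le d$ they constructed a singular spectral measure with $s$-dimensional support and decay $O(|\xi|^{-\alpha})$ for every $\alpha<s/2$. Fu, Wang and Zhu \cite{FWZ} gave another construction with the same decay and applied it to lacunary maximal functions. In both papers the exponent $s/2$ is approached but not reached, and for $s<d$ the measures are far from regular, as we shall see. Our main theorem improves both the decay and the regularity.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<s<d$. There are spectral measures $\mu_1,\mu_2$ on $\R^d$, with spectra in $\Z^d$, such that for $|\xi|\ge2$, $0<r\le1$ and $x$ in the respective support,
\begin{enumerate}
\item $\mu_1(B(x,r))\asymp r^s$ and $|\wh{\mu_1}(\xi)|\le C|\xi|^{-s/2}(\log|\xi|)^{1/2}$;
\item $\mu_2(B(x,r))\asymp r^s/\log(e/r)$ and $|\wh{\mu_2}(\xi)|\le C|\xi|^{-s/2}$.
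\end{enumerate}
In particular, both supports are Salem sets whose Hausdorff, box and Assouad dimensions equal $s$.
\end{theorem}

The exponent $s/2$ cannot be increased. The range $0<s<d$ is the full range in which a non-atomic singular measure can be Ahlfors regular. The construction is deterministic in the sense of \cite{FWZ}: at each step we take the first choice that satisfies a list of inequalities. Unlike the construction in \cite{LSX}, it is not given by a closed formula.

\subsection{Setup, regular measures and Moran sets.}
Salem's original sets \cite{Salem} were random, and Kaufman \cite{Kaufman} found deterministic ones. Ahlfors regular Salem measures were constructed by {\L}aba and Pramanik \cite{LP}, Chen \cite{Chen}, and Shmerkin and Suomala \cite{SS}. For $d=1$, the estimates in Theorem \ref{thm:main} are exactly those that Chen \cite[Theorems 1 and 2]{Chen} obtained without spectrality. To our knowledge they remain the best known for measures with these mass bounds.

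We prove Theorem \ref{thm:main} for a general gauge. Call $h:(0,1]\to(0,\infty)$ {\bf admissible} if there are $0<\sigma\le d/2$ and $C_h\ge1$ such that
\begin{equation}\label{eq:gauge}
C_h^{-1}(r/r')^{d-\sigma}\le \frac{h(r)}{h(r')}\le C_h(r/r')^{\sigma},\qquad 0<r\le r'\le1.
\end{equation}

\begin{theorem}\label{thm:gauge}
For every admissible $h$ there is a probability measure $\mu$, with support $K\subset[0,1/2]^d$, such that
\begin{enumerate}
\item $\mu(B(x,r))\asymp h(r)$ for $x\in K$ and $0<r\le1$;
\item $|\wh\mu(\xi)|^2\le C\,h(1/|\xi|)\log|\xi|$ for $|\xi|\ge2$;
\item $\mu$ has a spectrum $\Lambda\subset\Z^d$.
\end{enumerate}
\end{theorem}

The examples in \cite{LSX,FWZ} are supported on {\bf homogeneous Moran sets}
\begin{equation}\label{eq:moran}
K=\Big\{\sum_{n\ge1}\frac{b_n}{N_1\cdots N_n}:b_n\in\mathcal B_n\Big\},\qquad \emptyset\ne\mathcal B_n\subset\{0,1,\dots,H_0(N_n-1)\}^d,
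\end{equation}
where $N_n\ge2$ and $H_0\ge1$ are integers. One might hope to prove Theorem \ref{thm:main} by a better choice of digits.

{\bf (Qu 1):} Can a Salem set of the form \eqref{eq:moran}, of dimension $0<s<d$, be Ahlfors regular, or at least have box dimension $s$?

The answer is no.

\begin{theorem}\label{thm:moran}
Let $K$ be as in \eqref{eq:moran}, and suppose that $\dim_FK\ge t$, where $0<t<d$. Then $K$ has upper box dimension at least $t(2-t/d)$ and Assouad dimension $d$.
\end{theorem}

\subsection{Spectral measures.}
The first fractal spectral measure is due to Jorgensen and Pedersen \cite{JP}. The standard way to produce further examples is to take an infinite convolution of finite spectral measures, organized in Hadamard triples; see \cite{Strichartz,DHL}. This is also the mechanism in \cite{LSX,FWZ}, and it is what leads to sets of the form \eqref{eq:moran}.

In the other direction, Iosevich, Lai, Liu and Wyman \cite{ILLW} proved that the surface measure of a sphere has no Fourier frame. Li and Liu \cite{LL} proved the same for examples drawn from each of the classical constructions of Salem measures on the line. They also observed that a weighted circular arc in the plane is both spectral and Salem. That measure is Ahlfors regular, but it is a smooth object of integer dimension.

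{\bf (Qu 2):} Can an Ahlfors regular measure of fractional dimension be spectral and have power Fourier decay?

Theorem \ref{thm:main} answers this affirmatively, with the largest possible Fourier dimension. We know of no earlier example, even with a Fourier frame in place of an orthonormal basis.

We do not obtain Ahlfors regularity and the decay $O(|\xi|^{-s/2})$ for the same measure. For $d=1$, the existence of such a measure, spectral or not, is a question of Mitsis and Mattila (see \cite[Section 1]{Chen}), which as far as we know is open.

\subsection{Outline of the proof.}
We build the measure and its spectrum together. The measure comes from a Cantor construction with a fixed base, in which the children of each point form a translate of a small grid. This is a discrete version of Bluhm's model \cite{Bluhm}. We estimate its Fourier transform level by level, as in \cite{LP,Chen,SS}. To reach exponents larger than $1$ we use convolution powers of a uniform distribution, as in \cite{LSX}. Section \ref{sec:tower} sets this up, after two preliminary lemmas in Section \ref{sec:prelim}.

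The first new step, in Section \ref{sec:refine}, is to refine the measure while keeping a large set of Fourier coefficients \emph{exactly} fixed. We split the measure into two halves. The translations in one half are chosen by a form of Banaszczyk's vector balancing theorem \cite{Ban,BDGL}. The resulting error is cancelled by slightly changing the weights in the other half, and then the roles are exchanged. Each correction is linear in the error it cancels, which allows us to control its Fourier transform.

The second new step, in Section \ref{sec:enlarge}, enlarges a finite orthogonal set $\Lambda$. Let $g$ be the component of a given exponential orthogonal to $\Lambda$. At one very fine scale we bias the translations by $\bar g$ times a flat polynomial whose frequencies lie in a long arithmetic progression. This resembles one factor of a Riesz product made of Rudin--Shapiro polynomials (compare \cite{OW}). The progression can then be added to $\Lambda$, and it captures part of $g$. Flatness keeps the bias within the allowed Fourier decay.

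In Section \ref{sec:spectral} we show that the successive gains behave like the terms of a divergent harmonic series, which forces completeness. Theorem \ref{thm:moran} is proved in Section \ref{sec:moran}.

From now on $|x|$ is the maximum norm on $\R^d$, and $\delta_A$ is the uniform probability measure on a finite set $A$. Trigonometric polynomials have integer frequencies, and $\|p\|_W$ is the sum of the moduli of the coefficients of $p$.

\section{Preliminaries on rounding and flat polynomials}\label{sec:prelim}

\subsection{Vector balancing}
We use the main theorem of Bansal, Dadush, Garg and Lovett.

\begin{theorem}[\cite{BDGL}]\label{thm:GS}
Let $v_1,\dots,v_n$ be vectors of norm at most $1$ in a Euclidean space, and let $y\in[-1,1]^n$. There is a random $\varepsilon\in\{-1,1\}^n$ such that $Z=\sum_k(\varepsilon_k-y_k)v_k$ satisfies $\mathbb E\,e^{\langle\theta,Z\rangle}\le e^{20\|\theta\|^2}$ for every vector $\theta$.
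\end{theorem}

\begin{lemma}\label{lem:round}
Let $X$ and $T$ be finite sets. For each $x\in X$ let $\alpha_{x,1},\dots,\alpha_{x,q}$ be positive measures on $T$ of mass at most $M$, and let $(p_{x,1},\dots,p_{x,q})$ be a probability vector. Put $\alpha=\sum_{x,k}p_{x,k}\alpha_{x,k}$. Let $\mathcal H_1,\mathcal H_2,\mathcal H_3$ be Hilbert spaces of real functions on $T$ whose norms dominate the maximum norm. Fix $n\ge1$ test functions, each assigned to one of these spaces. Then there are indices $k(x)$ such that $\alpha'=\sum_x\alpha_{x,k(x)}$ satisfies
\[
\Big|\int\Psi\,d(\alpha'-\alpha)\Big|\le CqM\sqrt{\log(2n)}\,\|\Psi\|_{\mathcal H_l}
\]
for every test function $\Psi\in\mathcal H_l$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Each $\alpha_{x,k}$ defines a functional on $\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_3$, hence a vector $v_{x,k}$ of norm at most $\sqrt3M$. If $q=2$, apply Theorem \ref{thm:GS} to the vectors $(v_{x,1}-v_{x,2})/(2\sqrt3M)$, with $y_x=p_{x,1}-p_{x,2}$. For each $\theta\neq0$ we have $\mathbb P(|\langle\theta,Z\rangle|>u\|\theta\|)\le2e^{-u^2/80}$. A union bound over the test functions gives the claim.

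For general $q$, use the case of two options to decide, for every $x$, between $\alpha_{x,q}$ and the conditional average of the other options. Repeat with $q-1$ options for those $x$ for which the average was chosen. There are at most $q-1$ rounds, and their errors add.
\end{proof}

\subsection{A flat polynomial}

\begin{lemma}\label{lem:flat}
Let $L\ge8$ be a power of $2$, and let $\M=\{1,\dots,L/4-1\}^d$. There is a trigonometric polynomial $u=\sum_{m\in\M}\wh u(m)e_m$ with $|u|\le1$ on $\R^d$ and $\sum_m|\wh u(m)|^2\ge12^{-d}$, such that
\begin{equation}\label{eq:flat}
\Big|\sum_{k\in\{0,\dots,\ell-1\}^d}u\Big(\frac{n+k}L\Big)e_\zeta(k)\Big|\le20^d\ell^{d/2}
\qquad(1\le\ell\le L,\ n\in\Z^d,\ \zeta\in\R^d).
\end{equation}
\end{lemma}

\begin{proof}
By taking tensor products we may assume $d=1$. Let $r_k=\pm1$ be the Rudin--Shapiro sequence \cite{Rudin}. The sum of $r_ke_\zeta(k)$ over a dyadic block of length $2^m$ has modulus at most $2^{(m+1)/2}$. An interval $I$ is a disjoint union of dyadic blocks with at most two of each length, so the sum over $I$ has modulus at most $10|I|^{1/2}$. Extend $r_0,\dots,r_{L-1}$ periodically to $\Z$. The same bound then holds, with $20$ in place of $10$, for intervals of length at most $L$.

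Let $F$ be the modulated Fej\'er kernel with $\wh F(m)=\max\{0,1-|8m/L-1|\}$. Its modulus is an ordinary Fej\'er kernel of degree less than $L$, so $L^{-1}\sum_{k=0}^{L-1}|F(\theta-k/L)|=1$ for all $\theta$. Also $\sum_m|\wh F(m)|^2\ge L/12$. For $0\le m_0<L$ put
\[
u(\theta)=\frac1L\sum_{k=0}^{L-1}r_ke^{2\pi im_0k/L}F(\theta-k/L).
\]
Then $|u|\le1$, and the frequencies of $u$ lie in $\M$. The sequence $u(k/L)$ is a combination of translates of $r_ke^{2\pi im_0k/L}$ with coefficients of total modulus $1$, so \eqref{eq:flat} holds. By Parseval's identity on $\Z/L\Z$, the average of $\sum_m|\wh u(m)|^2$ over $m_0$ is $L^{-1}\sum_m|\wh F(m)|^2\ge1/12$. Take the least $m_0$ for which this sum is at least $1/12$.
\end{proof}

\section{Cantor towers and their Salem property}\label{sec:tower}

\subsection{Parameters}
Fix an admissible $h$. Put $H=\lceil3d^2/\sigma\rceil$, and let $N\ge10H$ be a large power of $2$. Multiply $h$ by a constant so that $h(1/N)=1/2$. Set $h_1=1/2$ and $h_{i+1}=t_i^{-d}h_i$, where $t_i$ is the integer power of $2$ for which
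\[
2^{-d}h(N^{-i-1})<h_{i+1}\le h(N^{-i-1}).
\]
By \eqref{eq:gauge}, $2^{-d}C_h^{-1}N^\sigma\le t_i^d\le2^dC_hN^{d-\sigma}$. We fix $N$ so large that
\begin{equation}\label{eq:ti}
2\le t_i\le\frac N{4dH},\qquad\text{and hence}\qquad 2h_{i+1}\le h_i\le\tfrac12N^dh_{i+1}.
\end{equation}
Until Section \ref{sec:moran}, the constants $C,c,C_1,C_2,\dots$ and those implied by $\lesssim$ depend only on $d$, $h$ and these fixed choices.

Let $\G_i=N^{-i}\Z^d$. For $i\le j$, let $U_{i,j}$ be the uniform probability measure on $\G_j\cap[0,N^{-i})^d$, and let $\kappa_{i,j}$ be its $H$-th convolution power. Write $\kappa_i=\kappa_{i,i+1}$. Let $\varphi_i$ be the $H$-th convolution power of normalized Lebesgue measure on $[0,N^{-i}]^d$. Then
\[
\kappa_{i,k}=\kappa_{i,j}*\kappa_{j,k}\quad(i\le j\le k),\qquad\varphi_i=\kappa_i*\varphi_{i+1}.
\]
Put $\mathcal P_i=t_i^{-1}N^{-i}\{0,\dots,t_i-1\}^d$ and $\mathcal Q_i=N^{-i-1}\{0,\dots,N/t_i-1\}^d$. Since $U_{i,i+1}=\delta_{\mathcal P_i}*\delta_{\mathcal Q_i}$, we have
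\begin{equation}\label{eq:pi}
\kappa_i=\pi_i*\delta_{\mathcal P_i},\qquad\text{where }\ \pi_i=\delta_{\mathcal Q_i}*U_{i,i+1}^{*(H-1)}.
\end{equation}
The measures $\pi_i$ and $\kappa_i$ have at most $(HN)^d$ atoms.

\subsection{Towers}
We consider probability measures $\nu_i=\sum_{x\in X_i}\mathsf m_i(x)\delta_x$ with $X_i\subset\G_i$. We always start from $\nu_1=\delta_{X_1}$, where $X_1=\{0,(4H/N,0,\dots,0)\}$. We say that $\nu_{i+1}$ {\bf refines} $\nu_i$ if
\[
X_{i+1}=\bigcup_{x\in X_i}\big(x+v(x)+\mathcal P_i\big)\qquad\text{for some }v(x)\in\supp\pi_i.
\]
The points $y\in x+v(x)+\mathcal P_i$ are the {\bf children} of $x$. The {\bf distortion} of the refinement is the maximum of $|t_i^d\,\mathsf m_{i+1}(y)/\mathsf m_i(x)-1|$ over all $x$ and their children $y$.

Put $Q_i(x)=x+[0,HN^{-i}]^d$. The cube of a child lies in the cube of its parent. By \eqref{eq:ti}, distinct cubes of level $i$ are at distance at least $3HN^{-i}$. Thus $\#X_i=1/h_i$, and all cubes lie in $[0,1/2]^d$. We colour the two cubes of level $1$, and their subsets, {\bf red} and {\bf blue}. If the distortions up to level $i$ sum to at most $1/4$, then
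\begin{equation}\label{eq:mass}
h_k/2\le\nu_i(Q_k(x))\le2h_k\qquad(k\le i,\ x\in X_k).
\end{equation}

\begin{definition}
A {\bf tower} is a sequence $\T=(\nu_i)_{i\ge1}$ of successive refinements whose total distortion is at most $1/4$ and whose increments $\Delta_i=\nu_{i+1}-\nu_i*\kappa_i$ satisfy
\begin{equation}\label{eq:incr}
|\wh{\Delta_i}(\xi)|\le C_*(ih_i)^{1/2}\qquad(i\ge1,\ \xi\in\Z^d).
\end{equation}
\end{definition}

The constant $C_*$ is fixed large enough for Lemma \ref{lem:start} and for Section \ref{sec:bias}. Neither requirement depends on $C_*$ itself.

\begin{lemma}\label{lem:limit}
Every tower converges weakly to a measure $\mu$ that satisfies parts (1) and (2) of Theorem \ref{thm:gauge}. If two towers agree up to level $i$, then their limits satisfy
\begin{equation}\label{eq:close}
\sup_{\xi\in\Z^d}|\wh\mu(\xi)-\wh{\mu'}(\xi)|\lesssim(ih_i)^{1/2}.
\end{equation}
\end{lemma}

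\begin{proof}
We have $\nu_{i+1}*\varphi_{i+1}-\nu_i*\varphi_i=\Delta_i*\varphi_{i+1}$. By \eqref{eq:incr}, the Fourier coefficients of $\nu_i*\varphi_i$ converge. These measures live on $[0,1/2]^d$, so they converge weakly to some $\mu$, and so do the $\nu_i$. Moreover,
\[
\wh\mu(\xi)=\wh{\nu_i}(\xi)\wh{\varphi_i}(\xi)+\sum_{k\ge i}\wh{\Delta_k}(\xi)\wh{\varphi_{k+1}}(\xi)\qquad(\xi\in\Z^d),
\]
which gives \eqref{eq:close}. Since the cubes are separated, \eqref{eq:mass} passes to $\mu$. Hence $K=\supp\mu$ equals $\bigcap_i\bigcup_{x\in X_i}Q_i(x)$, and part (1) follows from $h_i\asymp h(N^{-i})$ and \eqref{eq:gauge}.

Let $\xi\in\Z^d$ with $N^n\le|\xi|<N^{n+1}$ and $n\ge1$. Then $|\wh{\varphi_k}(\xi)|\le\min\{1,N^{(k-n)H}\}$. Using \eqref{eq:ti} and $H>d/2$, we obtain
\[
|\wh\mu(\xi)|\lesssim N^{-nH}+(nh_n)^{1/2}\sum_{k<n}N^{(n-k)(d/2-H)}+\sum_{k\ge n}(kh_k)^{1/2}\lesssim(nh_n)^{1/2}.
\]
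This is part (2) at integer frequencies. For real $\xi$, take $\psi\in C_c^\infty((-1/4,3/4)^d)$ equal to $1$ on $[0,1/2]^d$. Then $\wh\mu(\xi)=\sum_{k\in\Z^d}\wh\mu(k)\wh\psi(\xi-k)$. The terms with $|k-\xi|\le|\xi|/2$ are controlled by the integer case and \eqref{eq:gauge}, and the others contribute $O(|\xi|^{-d})$.
\end{proof}

\begin{lemma}\label{lem:start}
There is a tower with total distortion $0$.
\end{lemma}

\begin{proof}
Given $\nu_i=\delta_{X_i}$, apply Lemma \ref{lem:round} to the options $h_i\delta_{x+v}*\delta_{\mathcal P_i}$ with probabilities $\pi_i(v)$. By \eqref{eq:pi}, the mean is $\nu_i*\kappa_i$. Take $\mathcal H_1=\ell^2(Y)$, where $Y=X_i+\supp\kappa_i$ has $\lesssim1/h_i$ points. As test functions take the real and imaginary parts of the characters $e_\xi$, $\xi\in\Z^d$. At most $N^{d(i+1)}$ of these characters are distinct on $\G_{i+1}$, and each has norm $\lesssim h_i^{-1/2}$. This gives \eqref{eq:incr}.
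\end{proof}

We shall also need to detect a trigonometric polynomial on either half of a tower.

\begin{lemma}\label{lem:norming}
Let $\T$ be a tower, and let $E\subset\Z^d$ be finite. There are $J,A_0\ge1$ with the following property. For each colour and each trigonometric polynomial $p$ with frequencies in $E$, there is $x\in X_J$ of that colour such that $|p|\ge\|p\|_W/A_0$ on $Q_J(x)$.
\end{lemma}

\begin{proof}
Let $K'$ be the part of $K$ of one colour. Suppose that some $p\ne0$ vanishes on $K'$. Since $p$ is analytic, there is a derivative of least order that does not vanish identically on $K'$. So we find a real smooth function $f$ that vanishes on $K'$, and a point $x\in K'$ with $\nabla f(x)\ne0$. Choose $l$ to maximize $|\partial_lf(x)|$.

The cube of level $i+1$ containing $x$ has a sibling displaced by $\pm t_i^{-1}N^{-i}$ in the $l$-th direction. Take $x'\in K'$ in that sibling. Then $x'-x$ differs from this displacement by at most $HN^{-i-1}$ in each coordinate. By \eqref{eq:ti} and Taylor's formula,
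\[
|f(x')|\ge3dHN^{-i-1}|\partial_lf(x)|-O(N^{-2i}).
\]
The right side is positive for large $i$, a contradiction.

By compactness there is $A_0\ge1$ such that $\max_{K'}|p|\ge2\|p\|_W/A_0$, for both colours and all $p$ with frequencies in $E$. These polynomials have Lipschitz constant $O_E(\|p\|_W)$, so every sufficiently large $J$ works.
\end{proof}

\section{The key refinement estimate}\label{sec:refine}

Suppose that $\nu_1,\dots,\nu_i$ have been constructed, with total distortion at most $1/4$. For each $x\in X_i$ let $p_x$ be a probability measure on $\supp\pi_i$, and put
\begin{equation}\label{eq:mean}
\bar\nu=\sum_{x\in X_i}\mathsf m_i(x)\,\delta_x*p_x*\delta_{\mathcal P_i}.
\end{equation}
If $p_x=\pi_i$ for all $x$, then $\bar\nu=\nu_i*\kappa_i$. We look for a refinement of $\nu_i$ that imitates $\bar\nu$.

Let $T=\G_{i+1}\cap[0,1)^d$, and let $V$ be a space of real functions on $T$ that contains the constants. Let $\mathcal O$ be a family of disjoint nonempty subsets of $T$, called {\bf cells}, each of which is red or blue. We say that $\mathcal O$ is {\bf $A$-norming} for $V$ if, for each $f\in V$ and each colour, some cell $\Omega$ of that colour satisfies
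\[
\max_T|f|\le A\min_\Omega|f|.
\]
In that case $A\ge1$. If a positive measure $\rho$ gives mass at least $\tau/2$ to every cell of one colour, then
\begin{equation}\label{eq:christoffel}
\max_T|f|^2\le\Theta\int f^2\,d\rho\quad(f\in V),\qquad\text{where }\Theta=2A^2/\tau.
\end{equation}
So $V$ is a Hilbert space under the inner product of $L^2(\rho)$. Its reproducing kernels $k_y$, defined by $f(y)=\int fk_y\,d\rho$, satisfy
\begin{equation}\label{eq:kernel}
\|k_y\|_{L^2(\rho)}\le\Theta^{1/2},\qquad\max_T|k_y|\le\Theta.
\end{equation}

\begin{proposition}\label{prop:refine}
There are constants $C_1,C_2$ with the following property. Suppose that $\mathcal O$ is $A$-norming for $V$, that $\bar\nu(\Omega)\ge\tau$ for every cell $\Omega$, and that
\[
\omega:=C_1A^2h_i\sqrt i/\tau\le1/4.
\]
Let $\mathcal F$ be a set of at most $N^{Hi}$ complex functions on $T$. Then $\nu_i$ has a refinement $\nu_{i+1}$, with distortion at most $\omega$, such that
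\begin{enumerate}[(i)]
\item $\int f\,d\nu_{i+1}=\int f\,d\bar\nu$ for all $f\in V$;
\item $\nu_{i+1}(\Omega)\ge(1-2\omega)\bar\nu(\Omega)$ for every cell $\Omega$;
\item $\big|\int\Psi\,d(\nu_{i+1}-\bar\nu)\big|\le C_2(ih_i)^{1/2}\max_T|\Psi|$ for all $\Psi\in\mathcal F$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $C_1\ge2$, so that $\Theta h_i\le1$. Put $Y=X_i+\supp\kappa_i$. It has $\lesssim1/h_i$ points.

\emph{Rounding one half.} Let $\alpha$ be a mean as in Lemma \ref{lem:round}, formed from at most $(HN)^d$ options for each $x$, all supported in $Y$ and of mass at most $4h_i$. Let $\rho$ be a fixed positive measure of mass at most $1$ that satisfies \eqref{eq:christoffel}. Let $\Pi$ be the orthogonal projection of $L^2(\rho)$ onto $V$. We apply Lemma \ref{lem:round} with the following spaces and test functions.
\begin{itemize}
\item $\mathcal H_1=\ell^2(T)$, with the real and imaginary parts of $\Psi\mathbf 1_Y$ for $\Psi\in\mathcal F$.
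\item $\mathcal H_2=V$ with the norm $\Theta^{1/2}\|\cdot\|_{L^2(\rho)}$, with the kernels $k_y$ for $y\in T$, and the real and imaginary parts of $\Pi\Psi$ for $\Psi\in\mathcal F$.
\item $\mathcal H_3$ is the space in which the indicators of the cells form an orthonormal basis, with these indicators.
\end{itemize}
The logarithm of the number of test functions is $\lesssim i$. Let $\alpha'$ be the resulting measure. Define $w\in V$ by
\begin{equation}\label{eq:w}
\int fw\,d\rho=-\int f\,d(\alpha'-\alpha)\qquad(f\in V).
\end{equation}
Taking $f=k_y$ and using \eqref{eq:kernel} gives $|w(y)|\lesssim\Theta h_i\sqrt i$. The tests in $\mathcal H_3$ give $|(\alpha'-\alpha)(\Omega)|\lesssim h_i\sqrt i$. So, if $C_1$ is large enough,
\begin{equation}\label{eq:half1}
\max_T|w|\le\omega,\qquad|(\alpha'-\alpha)(\Omega)|\le\omega\tau\quad(\Omega\in\mathcal O).
\end{equation}
For $\Psi\in\mathcal F$, equation \eqref{eq:w} shows that $\int\Psi w\,d\rho=-\int\Pi\Psi\,d(\alpha'-\alpha)$. Also $\|\Pi\Psi\|_{L^2(\rho)}\le\max_T|\Psi|$. Hence
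\begin{equation}\label{eq:half2}
\Big|\int\Psi\,d(\alpha'-\alpha+w\rho)\Big|\lesssim h_i\sqrt i\,\big(h_i^{-1/2}+\Theta^{1/2}\big)\max_T|\Psi|\lesssim(ih_i)^{1/2}\max_T|\Psi|.
\end{equation}

\emph{Rounding both halves.} Write $\bar\nu=\alpha_1+\rho_1$, where $\alpha_1$ is red and $\rho_1$ is blue. Apply the above to $(\alpha_1,\rho_1)$, with the options $\mathsf m_i(x)\delta_{x+v}*\delta_{\mathcal P_i}$ and probabilities $p_x(v)$ for red $x$. We obtain $\alpha_1'$ and $w_1$.

By \eqref{eq:half1}, the measure $\rho_2=\alpha_1'$ gives mass at least $\tau/2$ to each red cell. So we may apply the same argument to $\rho_2$ and $\alpha_2=(1+w_1)\rho_1$. The options are now $(1+w_1)\,\mathsf m_i(x)(\delta_{x+v}*\delta_{\mathcal P_i})$ for blue $x$. We obtain $\alpha_2'$ and $w_2$. Put
\[
\nu_{i+1}=(1+w_2)\alpha_1'+\alpha_2'.
\]
Then
\[
\nu_{i+1}-\bar\nu=(\alpha_1'-\alpha_1+w_1\rho_1)+(\alpha_2'-\alpha_2+w_2\rho_2).
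\]
Thus (i) follows from \eqref{eq:w}, and (iii) from \eqref{eq:half2}. In particular $\nu_{i+1}$ has mass $1$. A child $y$ of $x$ has mass $t_i^{-d}\mathsf m_i(x)$ multiplied by either $1+w_1(y)$ or $1+w_2(y)$. The bound on the distortion and part (ii) therefore follow from \eqref{eq:half1}.
\end{proof}

\section{Enlarging an orthogonal set}\label{sec:enlarge}

An {\bf orthogonal pair} $(\T,\Lambda)$ consists of a tower of total distortion less than $1/4$ and a finite set $\Lambda\subset\Z^d$ containing $0$, such that $\{e_\lambda:\lambda\in\Lambda\}$ is orthonormal in $L^2(\nu_i)$ for all large $i$. This system is then orthonormal in $L^2(\mu)$, where $\mu$ is the limit of $\T$. Given $\xi_0\in\Z^d$, define the {\bf residual} and the {\bf defect} of $e_{\xi_0}$ by
\[
g=e_{\xi_0}-\sum_{\lambda\in\Lambda}\wh\mu(\lambda-\xi_0)e_\lambda,\qquad
D=\|g\|_{L^2(\mu)}^2=1-\sum_{\lambda\in\Lambda}|\wh\mu(\lambda-\xi_0)|^2.
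\]
Below, $\|\cdot\|_\infty$ is the supremum over $\R^d$.

\begin{proposition}\label{prop:enlarge}
There is $c_0>0$ with the following property. Let $(\T,\Lambda)$ be an orthogonal pair, and let $\xi_0\in\Z^d$ have defect $D>0$. Let $S\ge\max\{1,\|g\|_\infty\}$ and $I\ge1$. Then there is an orthogonal pair $(\T',\Lambda')$, with $\Lambda\subset\Lambda'$ and with $\T'$ equal to $\T$ up to level $I$, whose residual and defect satisfy
\[
D'\le D-c_0\frac{D^2}{S^2},\qquad\|g'\|_\infty\le S+\frac1S.
\]
\end{proposition}

The proof occupies the rest of this section. It depends on a large integer $j$, the level at which we introduce the bias. We write $C_\dagger$ for constants that may depend on $\T,\Lambda,\xi_0,S$ but not on $j$, and $o(1)$ refers to $j\to\infty$. Constants without a dagger do not depend on these data.

\subsection{Parameters}
Choose an integer $B\ge1$ with $\Lambda\cup\{\xi_0\}\subset[-B,B]^d$, and put $E=[-3B,3B]^d\cap\Z^d$. Take $J$ and $A_0$ from Lemma \ref{lem:norming}. Fix an integer $R\ge1$ with
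\begin{equation}\label{eq:R}
2\pi dHN^{1-R}\le\frac1{4A_0}.
\end{equation}
Let $L$ be the largest power of $N$ with $L^d\le1/(jh_j)$, and write $a=N^j/L=N^{i_0}$. By \eqref{eq:gauge} we have $h_j\gtrsim N^{-(d-\sigma)j}$. So, for large $j$,
\begin{equation}\label{eq:La}
L^{-d}\asymp jh_j,\qquad L\ge N,\qquad a\ge N^{\sigma j/d},\qquad\sigma j/d\le i_0<j.
\end{equation}
We may assume that $i_0\ge\max\{I,J\}$, that $a>12B$, and that the exponentials of $\Lambda$ are orthonormal in $L^2(\nu_{i_0})$. With $u$ and $\M$ as in Lemma \ref{lem:flat}, set
\[
b=(N^{j+1}/4,0,\dots,0),\qquad\Lambda'=\Lambda\cup(b+a\M),\qquad\Gamma=E+a\big([-NL,NL]^d\cap\Z^d\big).
\]
Note that $b\in N^j\Z^d$, and that $\Gamma$ contains $\Lambda'-\Lambda'$ and $\Lambda'-\xi_0$. Let $V$ be the space of real trigonometric polynomials with frequencies in $\Gamma$.

We keep $\nu_1,\dots,\nu_{i_0}$ from $\T$. From now on $\nu_i$, for $i>i_0$, denotes a measure of the new tower $\T'$. Each is obtained from Proposition \ref{prop:refine}, applied to the restriction of $V$ to the grid. We shall take $p_x=\pi_i$ for $i\ne j$, and $p_x\ge\pi_j/2$ for $i=j$. In addition, just before the step from $j$ to $j+1$, we shall multiply $\nu_j$ by a factor $1+w$ with $|w|\le h_j$. We first check that Proposition \ref{prop:refine} applies at every step of such a scheme.

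\subsection{The cells}
For $i\ge i_0$, put $\ell_i=N^{\min\{i,j+R\}-i_0}$ and $Z_i=\ell_i^{-1}\Z^d/\Z^d$. The cells of level $i$ are indexed by $x\in X_J$ and $z\in Z_i$. For $i\le j+R$, let
\[
\Omega_i(x,z)=\{y\in\G_i\cap Q_J(x):ay\equiv z\pmod{\Z^d}\}.
\]
For $i>j+R$, let $\Omega_i(x,z)$ consist of the points of $\G_i$ that lie in a cube $Q_{j+R}(x')$ with $x'\in X_{j+R}\cap\Omega_{j+R}(x,z)$. The mass bounds below show in particular that the cells are nonempty.

\emph{The cells are $2A_0$-norming for $V$.} Write $f\in V$ as
\[
f(y)=\sum_{\eta\in E}F_\eta(ay)e_\eta(y),
\]
where each $F_\eta$ is a trigonometric polynomial of degree at most $NL$ in each variable. Put $W(\theta)=\sum_\eta|F_\eta(\theta)|$, and fix a colour.

If $i\le j+R$, choose $z\in Z_i$ to maximize $W$ on $Z_i$. Then $|f|\le W(z)$ on $\G_i$. Lemma \ref{lem:norming}, applied to $p=\sum_\eta F_\eta(z)e_\eta$, gives $x$ of the required colour with $|f|\ge W(z)/A_0$ on $\Omega_i(x,z)$.

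If $i>j+R$, let $W^*=\|W\|_\infty$, so that $|f|\le W^*$. Bernstein's inequality, applied to the sums $\sum_\eta\epsilon_\eta F_\eta$ with $|\epsilon_\eta|=1$, gives
\[
\sum_\eta|F_\eta(\theta)-F_\eta(\theta')|\le2\pi dNL\,|\theta-\theta'|\,W^*.
\]
By \eqref{eq:R}, this is at most $W^*/(4A_0)$ when $|\theta-\theta'|\le H/(N^RL)$. Since $\ell_i=N^RL$, some $z\in Z_i$ has $W(z)\ge3W^*/4$. Choose $x$ from Lemma \ref{lem:norming} as before. For $y\in\Omega_i(x,z)$, the point $ay$ is within $H/(N^RL)$ of $z$ modulo $\Z^d$. Hence
\[
|f(y)|\ge\frac{3W^*}{4A_0}-\frac{W^*}{4A_0}=\frac{W^*}{2A_0}.
\]

\emph{The cells are heavy enough.} Let $M_i$ be the minimum of $\ell_i^d\nu_i(\Omega)$ over the cells of level $i$. By \eqref{eq:mass}, $M_{i_0}\ge h_J/2$. We claim that every cell of level $i+1$ satisfies
\begin{equation}\label{eq:cellmass}
(\nu_i*\kappa_i)(\Omega)\ge M_i\ell_{i+1}^{-d}.
\end{equation}
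For $i\ge j+R$ this is clear, because the mass in each cube of level $j+R$ stays in that cube. For $i<j+R$, push everything forward by $y\mapsto ay\bmod\Z^d$. The image of $\nu_i|_{Q_J(x)}$ dominates $M_i\delta_{Z_i}$. The image of $U_{i,i+1}$, convolved with $\delta_{Z_i}$, is $\delta_{Z_{i+1}}$, and further convolutions on $Z_{i+1}$ leave this unchanged. This proves \eqref{eq:cellmass}.

The mean $\bar\nu$ equals $\nu_i*\kappa_i$ when $i\ne j$, and is at least half of it when $i=j$. Put
\[
\tau_i=\frac{h_J}{8}\ell_{i+1}^{-d},\qquad\omega_i=C_1(2A_0)^2h_i\sqrt i/\tau_i.
\]
By \eqref{eq:ti} and $h_jL^d\le1/j$, we have $h_i\ell_{i+1}^d\le C_\dagger2^{-|i-j|}/j$ for all $i\ge i_0$. Consequently
\begin{equation}\label{eq:omega}
\sum_{i\ge i_0}\omega_i\le\frac{C_\dagger}j\sum_{i\ge 1}2^{-|i-j|}\sqrt i\le\frac{C_\dagger}{\sqrt j}.
\end{equation}
For large $j$ we therefore have $(1-h_j)\prod_i(1-2\omega_i)\ge1/2$. By induction, using \eqref{eq:cellmass} and Proposition \ref{prop:refine}(ii), every cell of level $i+1$ has $\bar\nu$-mass at least $\tau_i$. The total distortion exceeds that of $\T$ by at most $\sum_i\omega_i+2h_j=o(1)$, so it stays below $1/4$. Thus Proposition \ref{prop:refine} applies at every step.

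\subsection{The levels up to $j$}
We first define the function that will give the bias. Put
\[
g_j=e_{\xi_0}-\sum_{\lambda\in\Lambda}\wh{\nu_{i_0}}(\lambda-\xi_0)\,\wh{\kappa_{i_0,j}}(\lambda-\xi_0)\,e_\lambda,\qquad
G(x)=\frac1{4S}\,\overline{g_j(x)}\,u(ax).
\]
Since $i_0\to\infty$, we have $\|g_j-g\|_W=o(1)$. So, for large $j$, $\|g_j\|_\infty\le2S$ and $\|G\|_\infty\le1/2$. For $i_0\le i\le j$, $\xi\in\Z^d$ and $x\in\G_j$, define
\[
\Psi_{i,\xi}(x)=\int(Ge_{-\xi})(x+y)\,d\kappa_{i,j}(y).
\]

\begin{lemma}\label{lem:Psi}
For large $j$ we have $|\Psi_{i,\xi}(x)|\le CN^{-(j-i)d/2}$, for all such $i$, $\xi$ and $x$.
\end{lemma}

\begin{proof}
The measure $\kappa_{i,j}$ is the convolution of $U_{i,j}$ with a probability measure on $\G_j$. So it suffices to prove the bound with $U_{i,j}$ in place of $\kappa_{i,j}$. Put $\ell=N^{j-i}\le L$ and
\[
\Phi(\zeta)=\int u(a(x+y))e_{-\zeta}(y)\,dU_{i,j}(y),\qquad\zeta\in\R^d.
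\]
By \eqref{eq:flat}, $\|\Phi\|_\infty\le20^d\ell^{-d/2}$. The frequencies of $\Phi$ have norm at most $1/a$, so Bernstein's inequality gives $|\Phi(\xi+\lambda)-\Phi(\xi)|\le2\pi dBa^{-1}\|\Phi\|_\infty$ for $|\lambda|\le B$. If $g_j=\sum_\lambda c_\lambda e_\lambda$, the integral to be estimated has modulus
\[
\frac1{4S}\Big|\sum_\lambda\overline{c_\lambda}\,e_{-\lambda}(x)\,\Phi(\xi+\lambda)\Big|
\le\frac{|g_j(x)|+2\pi dBa^{-1}\|g_j\|_W}{4S}\,\|\Phi\|_\infty.
\]
For large $j$ this is at most $\|\Phi\|_\infty$.
\end{proof}

For $i_0\le i<j$ we apply Proposition \ref{prop:refine} with $p_x=\pi_i$ and
\[
\mathcal F=\{e_{-\xi}:\xi\in\Z^d\}\cup\{\Psi_{i+1,\xi}:\xi\in\Z^d\}.
\]
On $\G_{i+1}$ there are at most $2N^{dj}$ distinct functions in $\mathcal F$, and $2N^{dj}\le N^{Hi}$ by \eqref{eq:La}. Part (i) of the proposition gives $\wh{\nu_j}=\wh{\nu_{i_0}}\,\wh{\kappa_{i_0,j}}$ on $\Gamma$. Both sides are $N^j\Z^d$-periodic, so this identity holds on $E+a\Z^d$.

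Next we remove some small unwanted coefficients. Let
\[
\Gamma^*=\{\eta+am:\eta\in E,\ m\in\Z^d\setminus L\Z^d\}.
\]
This set is symmetric and $N^j\Z^d$-periodic, and it is disjoint from $E+N^j\Z^d$. If $\gamma=\eta+am\in\Gamma^*$ and $L\nmid m_l$, then
\[
|\wh{U_{i_0,j}}(\gamma)|\le\frac{|\sin(\pi\eta_l/a)|}{L\,|\sin(\pi(m_l+\eta_l/a)/L)|}\le\frac{3\pi B}a.
\]
Hence $|\wh{\nu_j}(\gamma)|\le(3\pi B/a)^H$ on $\Gamma^*$.

On $\G_j$, each $f\in V$ has a unique expansion $\sum_\gamma f_\gamma e_\gamma$ over the classes $\gamma\in(E+a\Z^d)/N^j\Z^d$, and $|f_\gamma|\le\max_{\G_j}|f|$. The real linear functional
\[
\mathcal L(f)=-\sum_{\gamma\in\Gamma^*/N^j\Z^d}f_\gamma\,\wh{\nu_j}(-\gamma)
\]
therefore satisfies $|\mathcal L(f)|\le C_\dagger L^da^{-H}\max_{\G_j}|f|$. The measure $\nu_j$ satisfies \eqref{eq:christoffel} with $\Theta\le C_\dagger L^d$. Let $w\in V|_{\G_j}$ represent $\mathcal L$ in $L^2(\nu_j)$. By \eqref{eq:kernel}, \eqref{eq:La} and the choice of $H$,
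\[
|w(y)|=|\mathcal L(k_y)|\le C_\dagger L^{2d}a^{-H}\le C_\dagger N^{-dj}\le h_j
\]
for large $j$. We replace $\nu_j$ by $(1+w)\nu_j$ and keep the same name. This changes $\Delta_{j-1}$ by a measure of total variation at most $h_j$. We now have
\begin{equation}\label{eq:clean}
\wh{\nu_j}=\wh{\nu_{i_0}}\,\wh{\kappa_{i_0,j}}\ \text{ on }E,\qquad\wh{\nu_j}=0\ \text{ on }\Gamma^*.
\end{equation}
In particular, the exponentials of $\Lambda$ are orthonormal in $L^2(\nu_j)$, and $g_j$ is the component of $e_{\xi_0}$ orthogonal to them. Thus
\begin{equation}\label{eq:gj}
\wh{\overline{g_j}\nu_j}(-\lambda)=0\quad(\lambda\in\Lambda),\qquad
\wh{\overline{g_j}\nu_j}(-\xi_0)=\|g_j\|_{L^2(\nu_j)}^2=:D_j,
\end{equation}
where $D_j\le1$ and $D_j=D+o(1)$.

Finally, $\nu_j=\nu_{i_0}*\kappa_{i_0,j}+\sum_{i=i_0}^{j-1}\Delta_i*\kappa_{i+1,j}$. So, for $\xi\in\Z^d$,
\[
\wh{G\nu_j}(\xi)=\int\Psi_{i_0,\xi}\,d\nu_{i_0}+\sum_{i=i_0}^{j-1}\int\Psi_{i+1,\xi}\,d\Delta_i.
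\]
By \eqref{eq:ti}, $h_iN^{-(j-i)d}\le2^{-(j-i)}h_j$. Lemma \ref{lem:Psi}, Proposition \ref{prop:refine}(iii) and \eqref{eq:La} now give
\begin{equation}\label{eq:Gnu}
|\wh{G\nu_j}(\xi)|\lesssim L^{-d/2}+h_j+\sum_{i=i_0}^{j-1}(ih_i)^{1/2}N^{-(j-i)d/2}\lesssim(jh_j)^{1/2}.
\end{equation}

\subsection{The biased step}\label{sec:bias}
For $x\in X_j$, put
\[
p_x(v)=\pi_j(v)\big(1+\operatorname{Re}(G(x)e_b(v))\big).
\]
Since $4$ divides $N/t_j$, the character $e_b$ has mean zero on $\mathcal Q_j$ and equals $1$ on $\mathcal P_j$. By \eqref{eq:pi}, $p_x$ is a probability measure, and $p_x\ge\pi_j/2$. The mean \eqref{eq:mean} is
\[
\bar\nu=\nu_j*\kappa_j+\beta,\qquad\text{where }\ \beta=\operatorname{Re}\big[(G\nu_j)*(e_b\kappa_j)\big].
\]
Hence
\begin{equation}\label{eq:beta}
2\wh\beta(\xi)=\wh{G\nu_j}(\xi)\,\wh{\kappa_j}(\xi-b)+\overline{\wh{G\nu_j}(-\xi)}\,\wh{\kappa_j}(\xi+b).
\end{equation}
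We obtain $\nu_{j+1}$ from Proposition \ref{prop:refine} with these $p_x$ and with $\mathcal F=\{e_{-\xi}:\xi\in\Z^d\}$. For $i>j$ we use the same $\mathcal F$ and $p_x=\pi_i$. This completes the construction of $\T'$.

For $i\ge i_0$ with $i\ne j$, we have $|\wh{\Delta_i}|\le(C_2+1)(ih_i)^{1/2}$ on $\Z^d$. For $i=j$, equations \eqref{eq:Gnu} and \eqref{eq:beta} give $|\wh{\Delta_j}|\le C_3(jh_j)^{1/2}$. Neither constant depends on $\T,\Lambda,\xi_0,S$ or $C_*$. We require $C_*\ge\max\{C_2+1,C_3\}$. Then $\T'$ is a tower, and we denote its limit by $\mu'$. By Proposition \ref{prop:refine}(i), for $\gamma\in\Gamma$ and $i>j$,
\begin{equation}\label{eq:frozen}
\begin{gathered}
\wh{\nu_{j+1}}(\gamma)=\wh{\nu_j}(\gamma)\wh{\kappa_j}(\gamma)+\wh\beta(\gamma),\\
\wh{\nu_i}(\gamma)=\wh{\nu_{j+1}}(\gamma)\wh{\kappa_{j+1,i}}(\gamma),\qquad
\wh{\mu'}(\gamma)=\wh{\nu_{j+1}}(\gamma)\wh{\varphi_{j+1}}(\gamma).
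\end{gathered}
\end{equation}

\subsection{Orthogonality and the gain}
For $m\in\Z^d$, let $\wh u[m]=\wh u(m')$ if $m\equiv m'\pmod{L\Z^d}$ for some $m'\in\M$, and let $\wh u[m]=0$ otherwise. The frequencies of $g_j$ have norm at most $B$. Expanding $G$ and using $\wh{\nu_j}=0$ on $\Gamma^*$, we obtain
\begin{equation}\label{eq:Gformula}
\wh{G\nu_j}(\eta+am)=\frac1{4S}\,\wh u[m]\,\wh{\overline{g_j}\nu_j}(\eta)\qquad(\eta,m\in\Z^d,\ |\eta|\le2B).
\end{equation}
We use \eqref{eq:clean}, \eqref{eq:gj} and \eqref{eq:beta}--\eqref{eq:Gformula} to compute $\wh{\nu_{j+1}}(\gamma)$ in three cases.

\begin{enumerate}[(a)]
\item Let $\gamma$ be a nonzero element of $\Lambda-\Lambda$. Then $\wh{\nu_j}(\gamma)=0$. Also $\wh{G\nu_j}(\pm\gamma)=0$, because $\wh u[0]=0$. So $\wh{\nu_{j+1}}(\gamma)=0$.

\item Let $\gamma=a(m-m')$ with $m,m'\in\M$ distinct. Then $\gamma\in\Gamma^*$, so $\wh{\nu_j}(\gamma)=0$. Also $\wh{G\nu_j}(\pm\gamma)=0$, by \eqref{eq:gj} with $\lambda=0$. So $\wh{\nu_{j+1}}(\gamma)=0$.

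\item Let $\gamma=b+am-\lambda$ with $m\in\M$ and $\lambda\in\Lambda\cup\{\xi_0\}$. Since $b/a\in L\Z^d$, we have $\gamma\in\Gamma^*$ and $\wh{\nu_j}(\gamma)=0$. Since $\wh u[-m]=0$, we have $\wh{G\nu_j}(-\gamma)=0$. Therefore
\[
\wh{\nu_{j+1}}(\gamma)=\frac1{8S}\,\wh u(m)\,\wh{\overline{g_j}\nu_j}(-\lambda)\,\wh{\kappa_j}(am-\lambda).
\]
This vanishes when $\lambda\in\Lambda$.
\end{enumerate}
By \eqref{eq:frozen}, the exponentials of $\Lambda'$ are orthonormal in $L^2(\nu_i)$ for every $i>j$. So $(\T',\Lambda')$ is an orthogonal pair.

Case (c) with $\lambda=\xi_0$ gives, for $m\in\M$,
\[
c'_m:=\wh{\mu'}(b+am-\xi_0)=\frac{D_j}{8S}\,\wh u(m)\,\wh{\kappa_j}(am-\xi_0)\,\wh{\varphi_{j+1}}(b+am-\xi_0).
\]
Here $|am-\xi_0|\le N^j/2$ and $|b+am-\xi_0|\le N^{j+1}/2$. Since $\sin(\pi x)/(\pi x)\ge2/\pi$ for $|x|\le1/2$, each of the last two factors has modulus at least $(2/\pi)^{dH}$. Hence
\begin{equation}\label{eq:gain}
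\sum_{m\in\M}|c'_m|^2\ge2c_0\frac{D_j^2}{S^2},\qquad\text{where }\ c_0=\frac{12^{-d}(2/\pi)^{4dH}}{128}.
\end{equation}
On the other hand, $\sum_mc'_me_{am}$ is $D_j/(8S)$ times the convolution of $u(a\,\cdot)$ with the measure $(e_{\xi_0}\kappa_j)*(e_{\xi_0-b}\varphi_{j+1})$. This measure has total variation at most $1$, so
\begin{equation}\label{eq:sup}
\Big\|\sum_{m\in\M}c'_me_{b+am}\Big\|_\infty\le\frac1{8S}.
\end{equation}
By \eqref{eq:close}, $\wh{\mu'}(\lambda-\xi_0)=\wh\mu(\lambda-\xi_0)+o(1)$ for each $\lambda\in\Lambda$. Together with \eqref{eq:gain} and \eqref{eq:sup}, this gives
\[
D'\le D-2c_0\frac{D^2}{S^2}+o(1),\qquad\|g'\|_\infty\le S+\frac1{8S}+o(1).
\]
Taking $j$ large proves Proposition \ref{prop:enlarge}.\qed

\section{Spectral properties of the limit measure}\label{sec:spectral}

\begin{lemma}\label{lem:iterate}
Let $(\T,\Lambda)$ be an orthogonal pair, and let $\xi_0\in\Z^d$, $\epsilon>0$ and $I\ge1$. There is an orthogonal pair $(\T',\Lambda')$, with $\Lambda\subset\Lambda'$ and with $\T'$ equal to $\T$ up to level $I$, for which the defect of $e_{\xi_0}$ is less than $\epsilon$.
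\end{lemma}

\begin{proof}
Let $S_0=\max\{1,\|g\|_\infty\}$ and $S_{n+1}=S_n+1/S_n$, so that $S_n^2\le S_0^2+3n$. Apply Proposition \ref{prop:enlarge} with $S=S_0,S_1,\dots$ for as long as the defect is at least $\epsilon$. The application with $S=S_n$ lowers the defect by at least $c_0\epsilon^2/(S_0^2+3n)$. These numbers have infinite sum, and the defect lies in $[0,1]$. So the process stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
Let $\xi_1,\xi_2,\dots$ list each element of $\Z^d$ infinitely often. Let $\T_0$ be the tower from Lemma \ref{lem:start}, and put $\Lambda_0=\{0\}$ and $I_0=1$.

Given $(\T_{k-1},\Lambda_{k-1})$ and $I_{k-1}$, apply Lemma \ref{lem:iterate} with $\xi_0=\xi_k$, $\epsilon=1/k$ and $I=I_{k-1}$. Call the resulting pair $(\T_k,\Lambda_k)$, and let $\mu^{(k)}$ be the limit of $\T_k$. By \eqref{eq:close}, we can choose $I_k>I_{k-1}$ so that the limit $\mu$ of any tower equal to $\T_k$ up to level $I_k$ satisfies
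\begin{equation}\label{eq:defect}
1-\sum_{\lambda\in\Lambda_k}|\wh\mu(\lambda-\xi_k)|^2<\frac2k.
\end{equation}

There is a unique sequence $\T$ that agrees with $\T_k$ up to level $I_k$ for every $k$. It is a tower, because the defining conditions can be checked on initial segments. Let $\mu$ be its limit, and put $\Lambda=\bigcup_k\Lambda_k$. Parts (1) and (2) follow from Lemma \ref{lem:limit}.

Let $\lambda,\lambda'\in\Lambda$ be distinct. Then $\wh{\mu^{(k)}}(\lambda-\lambda')=0$ for all large $k$, so $\wh\mu(\lambda-\lambda')=0$ by \eqref{eq:close}. Thus $\{e_\lambda:\lambda\in\Lambda\}$ is orthonormal in $L^2(\mu)$. By \eqref{eq:defect}, its closed span contains $e_\xi$ for every $\xi\in\Z^d$. Since $K\subset[0,1/2]^d$, trigonometric polynomials are dense in $L^2(\mu)$. So $\Lambda$ is a spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The gauges $r^s$ and $r^s/\log(e/r)$ are admissible, so Theorem \ref{thm:gauge} gives $\mu_1$ and $\mu_2$. For either gauge and any $\epsilon>0$, we have $h(r')/h(r)\le C_\epsilon(r'/r)^{s+\epsilon}$ when $r\le r'$. Hence the support has Assouad dimension at most $s$. Its Fourier dimension is at least $s$ by the decay estimate. The Hausdorff and box dimensions lie between these two.
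\end{proof}

\begin{rem}
No random choice is made in the construction. Theorem \ref{thm:GS} only shows that the finite set of admissible translations at each step is nonempty, and we take its lexicographically first element. The corrections $w$ are determined by linear equations. The integer parameters may be taken as small as the stated conditions allow.
\end{rem}

\section{The obstruction for homogeneous Moran sets}\label{sec:moran}

The idea is the classical one behind Rajchman's $H$-sets (see \cite{KL}): the Fourier coefficients of a measure at multiples of an integer $P$ describe its image under multiplication by $P$. We use a quantitative form of it.

\begin{lemma}\label{lem:count}
Let $\rho$ be a probability measure on $\R^d/\Z^d$, and let $M\ge1$ be an integer. Partition the torus into half-open cubes of side $1/(2M)$. The number of cubes of positive measure is at least
\[
(4M/\pi^2)^d\Big(\sum_{|k|<M}|\wh\rho(k)|^2\Big)^{-1}.
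\]
\end{lemma}

\begin{proof}
The product Fej\'er kernel $F$ with frequencies $|k|<M$ is nonnegative, and $F(x)\ge(4M/\pi^2)^d$ for $|x|\le1/(2M)$. Summing over the cubes $Q$, we get
\[
(4M/\pi^2)^d\sum_Q\rho(Q)^2\le\iint F(x-y)\,d\rho(x)\,d\rho(y)\le\sum_{|k|<M}|\wh\rho(k)|^2.
\]
Since $\sum_Q\rho(Q)=1$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moran}]
Fix $0<\alpha<t$ and a probability measure $\mu$ on $K$ with $|\wh\mu(\xi)|^2\lesssim|\xi|^{-\alpha}$. The implied constants below do not depend on $n$. Put $P=N_1\cdots N_n$. Splitting the series in \eqref{eq:moran} after $n$ terms gives
\[
K=A_n+P^{-1}K_n,\qquad A_n\subset P^{-1}\Z^d,\qquad K_n\subset[0,H_0]^d.
\]

Apply Lemma \ref{lem:count} to $\mu$ modulo $\Z^d$, with $M=P$. Since $\sum_{|k|<P}|\wh\mu(k)|^2\lesssim P^{d-\alpha}$, the set $K$ meets $\gtrsim P^\alpha$ cubes of side $1/(2P)$. Hence $\#A_n\gtrsim P^\alpha$.

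Next let $\rho$ be the image of $\mu$ under $x\mapsto Px\bmod\Z^d$. It is carried by $K_n$ modulo $\Z^d$, and $\wh\rho(k)=\wh\mu(Pk)$. For $M=\lfloor P^{\alpha/(d-\alpha)}\rfloor$ we have
\[
\sum_{|k|<M}|\wh\rho(k)|^2\lesssim1+P^{-\alpha}M^{d-\alpha}\lesssim1.
\]
By Lemma \ref{lem:count}, $K_n$ contains $\gtrsim M^d$ points that are $1/(2M)$-separated. Since $K$ contains a scaled copy of $K_n\subset[0,H_0]^d$, and $M\to\infty$ as $n\to\infty$, the Assouad dimension of $K$ is $d$.

Finally, choose $\gtrsim P^\alpha$ points of $A_n$ that are $(H_0+1)/P$-separated. The corresponding copies of $P^{-1}K_n$ together contain $\gtrsim P^\alpha M^d$ points that are $1/(2PM)$-separated. The upper box dimension of $K$ is therefore at least
\[
\lim_{n\to\infty}\frac{\log(P^\alpha M^d)}{\log(PM)}=\frac{\alpha+d\alpha/(d-\alpha)}{d/(d-\alpha)}=\alpha\Big(2-\frac\alpha d\Big).
\]
Letting $\alpha\to t$ completes the proof.
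\end{proof}

\end{document}
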